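\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Creg}{\mathcal{C}_{\rm reg}}
\newcommand{\Dreg}{\mathcal{D}_{\rm reg}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}

\begin{document}

\title{Bounded cohomology of groups with linear divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated group $G$ of linear divergence for which $H^2_b(G,\ell^2(G))$ is infinite dimensional. Thus negative curvature in the cohomological sense of Monod and Shalom does not force a cut point in any asymptotic cone, and a group in their class $\Creg$ need not even be quasi-isometric to an acylindrically hyperbolic group.

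More generally, we embed every countable group in a finitely generated group of linear divergence in such a way that all bounded cohomology classes of degree at least two extend, with arbitrary coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Monod and Shalom proposed in \cite{MS06} a cohomological test for negative curvature: a countable group $G$ belongs to the class $\Creg$ if $H^2_b(G,\ell^2(G))\neq 0$. This condition is invariant under measure equivalence, and it underlies their rigidity theorems for products.

On the standard examples the test agrees with large-scale geometry. Finitely generated acylindrically hyperbolic groups belong to $\Creg$ \cite{Ham,HO,Osi}. They also contain Morse elements \cite{Sis}, so all their asymptotic cones have cut points. Direct products of two infinite finitely generated groups, and the groups $SL_n(\Z)$ for $n\geq 3$, do not belong to $\Creg$ \cite{MS04,MS06}. They have linear divergence, and none of their asymptotic cones has a cut point \cite{DMS}.

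How far this agreement goes has been asked in several ways. One may ask whether every group in $\Creg$ is acylindrically hyperbolic (see \cite[Section 8]{Osi}), whether $\Creg$ is closed under quasi-isometries \cite{Mon}, or whether every group in $\Creg$ belongs to Thom's class $\Dreg$, that is, has an unbounded quasi-cocycle in its regular representation \cite[Remark 2.7]{Tho}. We consider the following very weak form of the first question: \emph{must a finitely generated group in $\Creg$ have a cut point in at least one asymptotic cone?} This asks for much less than acylindrical hyperbolicity, which does not even follow from the existence of Morse elements \cite{AZ}. The answer is nevertheless negative.

\begin{thmintro}\label{main1}
There is a finitely generated group $G$ of linear divergence such that $H^2_b(G,V)$ is infinite dimensional for every non-zero uniformly convex Banach $G$-module $V$.

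In particular $G\in\Creg$, but no asymptotic cone of $G$ has a cut point, $G$ contains no Morse geodesic, and $G$ is not quasi-isometric to an acylindrically hyperbolic group.
\end{thmintro}

Theorem \ref{main1} comes from an embedding theorem, applied to a free group.

\begin{thmintro}\label{main}
Every countable group $A$ is a subgroup of a finitely generated group $G$ with the following properties.
\begin{enumerate}
\item For every Banach $G$-module $V$ and every $n\geq 2$, each bounded alternating $n$-cocycle on $A$ with values in $V$ extends to one on $G$ with the same norm. In particular, the restriction $H^n_b(G,V)\to H^n_b(A,V)$ is surjective.
\item $G$ has linear divergence.
\item $G$ is a product of finitely many cyclic subgroups.
\end{enumerate}
\end{thmintro}

The last item shows that the same example also answers Thom's question.

\begin{corintro}\label{cor}
The group in Theorem \ref{main1} can be chosen outside $\Dreg$.
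\end{corintro}

The closest earlier results are extension theorems of two kinds. Quasi-cocycles extend from hyperbolically embedded subgroups, by Hull and Osin \cite{HO} in degree one and by Frigerio, Pozzetti and Sisto \cite{FPS} in higher degrees. Bounded classes extend isometrically from the vertex groups of a graph of groups with amenable edge groups \cite{BBFIPP}. We use the device common to these papers, which is to project to each coset and sum over all cosets. The median argument of \cite{BBFIPP} also appears below. The relations defining $G$ combine the coding of elements by a free family, which goes back to \cite{HNN}, with the idea of imposing for every word a relation that writes it as a product of boundedly many special elements, as in \cite{Mur}.

\subsection*{Extension without loss}
Our group is assembled from infinitely many amalgamations, so we cannot afford to lose any constant factor in the norm of a cocycle at each step. The edge groups are free of infinite rank, so we cannot average over them either. The main point of the paper is Proposition \ref{amalgam}, which says that cocycles extend without loss across a certain kind of amalgam with free edge group.

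Our example is not finitely presented, and we do not decide whether $\Creg$ is closed under quasi-isometries. We return to finite presentability in Section \ref{last}.

\section{Background}

A \emph{Banach $G$-module} is a Banach space $V$ with an action of $G$ by linear isometries. The bounded cohomology $H^*_b(G,V)$ is computed by the complex of bounded, $G$-equivariant, alternating maps $G^{n+1}\to V$, with the usual homogeneous coboundary \cite[Section 4.10]{Fri}. Restriction to a subgroup is induced by restricting such maps.

Word lengths are denoted by $|\cdot|$ and word metrics by $d$. Paths in Cayley graphs are sequences of adjacent vertices.

\begin{defn}
A finitely generated group $G$ has \emph{linear divergence} if there are $C,\delta>0$ with the following property. For all $a,b,o\in G$, there is a path from $a$ to $b$ of length at most $Cd(a,b)$ that avoids the open ball with centre $o$ and radius $\delta\, d(o,\{a,b\})$.
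\end{defn}

Taking ultralimits of these paths shows that, in any asymptotic cone of such a group, the complement of any point is path connected. So there are no cut points. The absence of cut points in all asymptotic cones is a quasi-isometry invariant. See \cite{DMS} for more on these notions.

Besides basic Bass--Serre theory, we use the following results.

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item \cite{BBF} If $V$ is a non-zero uniformly convex Banach module over the free group $F_2$, then $H^2_b(F_2,V)$ is infinite dimensional.
\item \cite{CK} The group $SL_3(\Z)$ is a product of finitely many cyclic subgroups.
\item \cite[Lemma 4.1]{Tho} If a non-amenable countable group $G$ is a product of finitely many amenable subgroups, then every quasi-cocycle $G\to\ell^2(G)$ is bounded, so $G\notin\Dreg$.
\item \cite{Osi,Sis} A finitely generated acylindrically hyperbolic group contains a Morse element.
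\item \cite[Proposition 3.24]{DMS} If a finitely generated group contains a bi-infinite Morse quasi-geodesic, then its asymptotic cones have cut points.
\end{enumerate}
\end{lemma}

Given a vertex $v$ of a tree and a point $\xi\neq v$, the \emph{direction} from $v$ to $\xi$ is the first edge of the segment $[v,\xi]$. We will repeatedly use that, for three given points, there is at most one vertex from which their directions are pairwise distinct, namely their median.

\section{Tight subgroups}

For a set $X$, let $\R X$ be the vector space with basis $X$. We identify finitely supported probability measures on $X$ with elements of $\R X$. The exterior power $\Lambda^{n+1}\R X$ has a basis consisting of one product $x_0\wedge\dots\wedge x_n$ for each $(n+1)$-element subset of $X$, and we give it the corresponding $\ell^1$-norm $\|\cdot\|$. If $\mu_0,\dots,\mu_n$ are finitely supported probability measures and $X_i$ are independent samples from the $\mu_i$, then
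\begin{equation}\label{distinct}
\|\mu_0\wedge\dots\wedge\mu_n\|\leq \mathbb{P}\big(X_0,\dots,X_n \text{ are pairwise distinct}\big).
\end{equation}
The left-hand side is zero if two of the measures coincide.

A \emph{retraction} of a group $K$ onto a subgroup $H$ is an $H$-equivariant map $\pi$ from $K$ to the finitely supported probability measures on $H$ such that $\pi(h)=h$ for $h\in H$. Here $H$ acts by left multiplication. For a coset $v=gH$ and a tuple $\sigma=(x_0,\dots,x_n)\in K^{n+1}$ we set
$$\pi_v(x)=g\,\pi(g^{-1}x),\qquad \pi_v(\sigma)=\pi_v(x_0)\wedge\dots\wedge\pi_v(x_n).$$
These do not depend on the representative $g$, and $\pi_{kv}(kx)=k\pi_v(x)$ for $k\in K$.

\begin{defn}
A family $\calH$ of subgroups of $K$ is \emph{tight} if there are retractions $\pi^H$ of $K$ onto each $H\in\calH$ such that, for all $n\geq 2$ and $\sigma\in K^{n+1}$,
$$\sum_{H\in\calH}\ \sum_{v\in K/H}\|\pi^H_v(\sigma)\|\leq 1 .$$
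A subgroup $H$ is tight if the family $\{H\}$ is.
\end{defn}

The reason for the definition is the following.

\begin{lemma}\label{extend}
Let $H$ be tight in $K$, let $V$ be a Banach $K$-module and let $n\geq 2$. Every bounded alternating $H$-equivariant cocycle $\varphi:H^{n+1}\to V$ extends to a bounded alternating $K$-equivariant cocycle $\Phi:K^{n+1}\to V$ of the same norm.
\end{lemma}

\begin{proof}
For $v=gH$, the formula $\varphi_v(x_0,\dots,x_n)=g\,\varphi(g^{-1}x_0,\dots,g^{-1}x_n)$ defines an alternating cocycle on $v$ that does not depend on $g$. Regard it as a linear map $\Lambda^{n+1}\R v\to V$, of norm $\|\varphi\|_\infty$, and put
$$\Phi(\sigma)=\sum_{v\in K/H}\varphi_v(\pi_v(\sigma)).$$
By tightness the series converges absolutely and $\|\Phi\|_\infty\leq\|\varphi\|_\infty$. The map $\Phi$ is alternating and $K$-equivariant. Each summand is a cocycle, as one sees by integrating the cocycle identity for $\varphi_v$ against the product of the probability measures $\pi_v(x_0),\dots,\pi_v(x_{n+1})$. Hence $\Phi$ is a cocycle.

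If $\sigma$ consists of distinct elements of $H$, then the coset $v=H$ already contributes $1$ to the sum in the definition of tightness. So $\pi_v(\sigma)=0$ for all other cosets, and $\Phi(\sigma)=\varphi(\sigma)$. If $\sigma$ has a repeated entry, both sides vanish.
\end{proof}

We need two simple ways of producing tight families. Retractions are composed by extending them linearly.

\begin{lemma}\label{transitive}
Suppose that $\{H\}\sqcup\calH$ is tight in $K$ and that $\calJ$ is tight in $H$. Then $\calJ\sqcup\calH$ is tight in $K$, where the retraction onto $J\in\calJ$ is the composition of the retractions of $K$ onto $H$ and of $H$ onto $J$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and a coset $v=gH$. Write $g^{-1}\pi^H_v(\sigma)=\sum_\tau\lambda_\tau\tau$, where the $\tau$ are basis elements of $\Lambda^{n+1}\R H$, so that $\sum|\lambda_\tau|=\|\pi^H_v(\sigma)\|$. The cosets of $J\in\calJ$ contained in $v$ are the sets $gw$ with $w\in H/J$. For such a coset, the composed retraction sends $\sigma$ to $g\sum_\tau\lambda_\tau\pi^J_w(\tau)$. By tightness of $\calJ$ in $H$, the sum of the norms of these elements over all $J$ and $w$ is at most $\sum|\lambda_\tau|$. It remains to sum over $v$.
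\end{proof}

Recall that the Bass--Serre tree of $H_1*H_2$ has the cosets $gH_1$ and $gH_2$ as vertices and the group elements as edges. The edges at a vertex are exactly the elements of that coset.

\begin{lemma}\label{freeprod}
The family $\{H_1,H_2\}$ is tight in $H_1*H_2$.
\end{lemma}

\begin{proof}
Let $\pi_v(x)$ be the direction from the vertex $v$ to the midpoint of the edge $x$. This defines retractions onto both factors. If $\pi_v(\sigma)\neq 0$, then $v$ is the median of the midpoints of $x_0,x_1,x_2$. So there is at most one non-zero term, and it has norm $1$.
\end{proof}

\section{Separation of cosets in an amalgam}

Throughout this section, $H$ and $B$ are groups and $L=H*B$. We fix a basis $E=\{e_i: i\in\Z\setminus\{0\}\}$ of a free subgroup of $B$, and non-trivial elements $h_1,h_2,\ldots\in H$, with repetitions allowed. We set
$$f_i=e_i\,h_i\,e_{-i}^{-1}\quad(i\geq 1),\qquad F=\langle f_1,f_2,\dots\rangle\leq L .$$

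\begin{prop}\label{amalgam}
For every group $S$ containing $F$, the subgroup $H$ is tight in $K=L*_FS$.
\end{prop}

Let $T$ be the Bass--Serre tree of $L=H*B$. Its vertices will be called $H$-vertices and $B$-vertices. We first attach a subtree of $T$ to each coset of $F$.

\begin{lemma}\label{separated}
There are subtrees $T_\omega\subseteq T$, for $\omega\in L/F$, such that:
\begin{enumerate}
\item $T_{g\omega}=gT_\omega$ for $g\in L$;
\item every $H$-vertex of $T_\omega$ has valence two in $T_\omega$;
\item if $\omega\neq\omega'$, then $T_\omega\cap T_{\omega'}$ contains at most one $H$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_{-i}=h_i^{-1}$ and $f_{-i}=f_i^{-1}$, so that $f_i=e_ih_ie_{-i}^{-1}$ for all $i\neq 0$. The edges $e_i$ and $e_ih_i=f_ie_{-i}$ are distinct, and they form a path from $B$ through $e_iH$ to $f_iB$. Translates of these paths define an $F$-equivariant map to $T$ from the subdivided Cayley tree of the free group on the symbols $f_1,f_2,\dots$. This map is locally injective, because the $e_i$ are distinct and the $h_i$ are non-trivial. Hence it is an embedding. Let $T_F$ be its image and put $T_{gF}=gT_F$.

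Items (1) and (2) are clear. Moreover, the $B$-vertices of $T_\omega$ are the cosets $gB$ with $g\in\omega$, and the set of edges of $T_\omega$ at $gB$ is $gE$.

Suppose that $T_\omega$ and $T_{\omega'}$ share two $H$-vertices. Then they share the segment between them, and hence two edges at some $B$-vertex. So there are $g\in\omega$ and $b\in B$ with $gb\in\omega'$ and $|E\cap bE|\geq 2$. This means that $b=e_ie_j^{-1}=e_ke_l^{-1}$ for some indices with $i\neq k$. As $E$ is a free basis, this forces $b=1$. Thus $\omega=\omega'$.
\end{proof}

Let $\Omega=L\sqcup L/F$. For $\omega\in L$, let $T_\omega$ be the midpoint of the edge $\omega$. For $\omega\in\Omega$ and an $H$-vertex $v$, define a probability measure $\theta_v(\omega)$ on the edges at $v$, that is, on the coset $v$, as follows.
\begin{itemize}
\item If $v\notin T_\omega$, then $\theta_v(\omega)$ is the direction from $v$ to $T_\omega$.
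\item If $v\in T_\omega$, then $\theta_v(\omega)$ is the average of the two edges of $T_\omega$ at $v$.
\end{itemize}
We have $\theta_{gv}(g\omega)=g\theta_v(\omega)$ for $g\in L$.

When $\omega$ is a coset, these measures are not the laws of the directions to a single random point of $T$, since $T_\omega$ branches. However, once two other elements of $\Omega$ are given, only one segment of $T_\omega$ matters. This is the content of the next proof.

\begin{lemma}\label{key}
For all $n\geq 2$ and $\omega_0,\dots,\omega_n\in\Omega$,
$$\sum_{v\in L/H}\|\theta_v(\omega_0)\wedge\dots\wedge\theta_v(\omega_n)\|\leq 1 .$$
\end{lemma}

\begin{proof}
We can assume that the $\omega_i$ are pairwise distinct, since otherwise all terms vanish. Let $p_v$ be the probability that independent samples from $\theta_v(\omega_0),\dots,\theta_v(\omega_n)$ are pairwise distinct, and let $Z$ be the set of $H$-vertices with $p_v>0$. By \eqref{distinct} it suffices to show that $\sum_{v\in Z}p_v\leq 1$.

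We claim that for each $i$ there is a random point $\xi_i\in T_{\omega_i}$, never an $H$-vertex, such that for every $v\in Z$ the direction from $v$ to $\xi_i$ has law $\theta_v(\omega_i)$. Granting this, choose the $\xi_i$ independently. Then $\sum_{v\in Z}p_v$ is the expected number of $v\in Z$ from which the directions to $\xi_0,\dots,\xi_n$ are pairwise distinct. Any such $v$ is the median of $\xi_0,\xi_1,\xi_2$, so this number is at most $1$.

We now prove the claim. If $\omega_i\in L$, let $\xi_i$ be the only point of $T_{\omega_i}$. Suppose that $\omega_i$ is a coset. For $j\neq i$ define $a_j\in T_{\omega_i}$ as follows. If $T_{\omega_i}\cap T_{\omega_j}$ contains an $H$-vertex, let $a_j$ be this vertex, which is unique by Lemma \ref{separated}(3). Otherwise let $a_j$ be a point of $T_{\omega_i}$ closest to $T_{\omega_j}$.

Let $v\neq a_j$ be an $H$-vertex of $T_{\omega_i}$. Then $v\notin T_{\omega_j}$, and $T_{\omega_j}$ lies in the same component of $T\setminus\{v\}$ as $a_j$. So $\theta_v(\omega_j)$ is the direction from $v$ to $a_j$. Since $n\geq 2$, we can pick two distinct indices $j,k\neq i$. If $v$ is an $H$-vertex of $T_{\omega_i}$ outside $[a_j,a_k]$, then $\theta_v(\omega_j)$ and $\theta_v(\omega_k)$ are the same Dirac mass, and $p_v=0$. Therefore
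$$Z\cap T_{\omega_i}\subseteq[a_j,a_k].$$

By Lemma \ref{separated}(2), the segment $[a_j,a_k]$ is contained in a possibly degenerate segment $I\subseteq T_{\omega_i}$ whose endpoints are $B$-vertices. Let $\xi_i$ be either endpoint of $I$, each with probability $1/2$. If $v\in Z\cap T_{\omega_i}$, then $v$ is interior to $I$, and the direction from $v$ to $\xi_i$ is uniformly distributed on the two edges of $T_{\omega_i}$ at $v$. If $v\notin T_{\omega_i}$, this direction is always the direction from $v$ to $T_{\omega_i}$. In both cases its law is $\theta_v(\omega_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amalgam}]
Take the Bass--Serre tree of $K=L*_FS$. For every $x\in K$, attach to the vertex $xL$ a new edge, labelled $x$ and ending in a new leaf. In the enlarged tree, the set of edges at the vertex $L$ is $L\sqcup L/F=\Omega$. Let $\rho(x)\in\Omega$ be the direction from the vertex $L$ to the leaf of $x$. The map $\rho:K\to\Omega$ is $L$-equivariant and is the identity on $L$. Hence
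$$\pi(x)=\theta_H(\rho(x))$$
is a retraction of $K$ onto $H$.

Fix a set of representatives $k$ for $K/L$. Every coset of $H$ in $K$ is uniquely of the form $kv$ with $v\in L/H$, and
$$\pi_{kv}(x)=k\,\theta_v(\rho(k^{-1}x)).$$
The direction from $kL$ to the leaf of $x$ is $k\rho(k^{-1}x)$. So, given $\sigma=(x_0,\dots,x_n)$ with $n\geq2$, there is at most one representative $k$ for which the elements $\rho(k^{-1}x_i)$ are pairwise distinct. For all other $k$ we have $\pi_{kv}(\sigma)=0$ for every $v$. For the exceptional $k$, Lemma \ref{key} gives $\sum_v\|\pi_{kv}(\sigma)\|\leq 1$.
\end{proof}

\section{Linear divergence}

Fix a countable group $A$. In this section we construct $G$ and prove the results stated in the introduction.

\subsection{The idea of the proof}

The group $G$ will be generated by $A$, two copies $B$ and $S$ of $SL_3(\Z)$, and a letter $t$. The exponent sum of $t$ is a height function on $G$. We impose relations saying that the endpoints of any path that starts and ends at a given height, and only reads letters other than $t$ well below that height, can also be joined by a path of comparable length that stays within one unit of that height. To go around a ball, one then climbs above it, crosses over, and comes back down.

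These relations can be sorted by the height at which they are imposed. Passing from one height to the next amounts to taking a free product and then an amalgam as in Proposition \ref{amalgam}. Tightness survives each step, and so it survives all of them.

\subsection{The group}

Fix a finite symmetric generating set of $SL_3(\Z)$ and a free subgroup with basis $y,y',y''$. The conjugates of $y$ by the elements of $\langle y',y''\rangle$ form a basis of a free subgroup. List them as $z_1,z_2,\dots$, in order of the length of the conjugator. For some constant $C_0$ we have $|z_j|\leq C_0\log(j+1)$.

Let $B$ and $S$ be copies of $SL_3(\Z)$. For $i\geq 1$, let $e_i,e_{-i}\in B$ be the copies of $z_{2i},z_{2i-1}$, and let $s_i\in S$ be the copy of $z_i$. Fix a generator $u\neq 1$ of $B$. Put
$$P=A*B*S*\langle t\rangle,$$
and let $Y$ be the finite set consisting of $t^{\pm1}$ and the chosen generators of $B$ and $S$. Let $\chi:P\to\Z$ send $t$ to $1$ and kill $A$, $B$ and $S$. Its kernel is the free product of the subgroups
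$$A_p=t^pAt^{-p},\qquad B_p=t^pBt^{-p},\qquad S_p=t^pSt^{-p}\qquad(p\in\Z).$$
Let $P_p$ be the subgroup generated by all $A_q,B_q,S_q$ with $q\leq p$.

Choose a sequence $w_1,w_2,\dots$ as follows. In the even positions list all elements of $P_{-2}$. In the odd positions list the elements of $P_{-2}\cap\langle Y\rangle$ in order of $Y$-length. An element of $P_{-2}$ represented by a word of length $m\geq 1$ in $Y$ is then equal to some $w_i$ with $i\leq 2(|Y|+1)^m$. For this $i$ we have
\begin{equation}\label{short}
|e_i|+|e_{-i}|+|s_i|\leq C_1m,
\end{equation}
where lengths are measured in $B$ and $S$, and $C_1$ is a constant.

Let $G$ be the quotient of $P$ by the relations
\begin{equation}\label{rel}
s_i=e_i\,(t^{-1}ut\,w_i)\,e_{-i}^{-1}\qquad(i\geq1).
\end{equation}
Equivalently,
\begin{equation}\label{rel2}
w_i=t^{-1}u^{-1}t\;e_i^{-1}s_ie_{-i}\qquad(i\geq 1).
\end{equation}
The homomorphism $\chi$ descends to $G$. We call $\chi(g)$ the \emph{height} of $g$, and we write $N=\ker(\chi:G\to\Z)$.

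\begin{lemma}\label{bg}
We have $G=\langle t\rangle B\langle t\rangle BSB\langle t\rangle$. In particular, $Y$ generates $G$, and $G$ is a product of finitely many cyclic subgroups.
\end{lemma}

\begin{proof}
Let $g\in P$. For large $k$ the element $t^{-k}gt^{k-\chi(g)}$ belongs to $P_{-2}$, so it is one of the $w_i$. Now apply \eqref{rel2} and Lemma \ref{facts}(2).
\end{proof}

The relators in \eqref{rel} lie in $P_0$. Let $N_p$ be the quotient of $P_p$ by their conjugates under $t^q$ for all $q\leq p$. Thus $N$ is the direct limit of the groups $N_p$.

\begin{lemma}\label{levels}
The natural maps $N_{p-1}\to N_p$ are injective, and $A_p,B_p,S_p$ embed in $N_p$. So all these groups are subgroups of $G$, and $t^pN_0t^{-p}=N_p$. Moreover, $\{N_{-1},A\}$ is tight in $N_0$.
\end{lemma}

\begin{proof}
Put $H=N_{-1}*A$, and let $h_i\in N_{-1}$ be the image of $t^{-1}ut\,w_i\in P_{-1}$. By definition, $N_0$ is the quotient of $H*B*S$ by the relations $s_i=f_i$, where $f_i=e_ih_ie_{-i}^{-1}$. The $f_i$ form a basis of a free subgroup $F$ of $H*B$, because their images $e_ie_{-i}^{-1}$ under the projection $H*B\to B$ do. The $s_i$ form a basis of a free subgroup of $S$. Hence
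$$N_0=(N_{-1}*A*B)*_FS .$$
Shifting indices gives the same decomposition for every $N_p$, and the first two assertions follow.

In particular, $N_{-2}*B_{-1}$ embeds in $N_{-1}$. The element $h_i$ is the product of a non-trivial element of $B_{-1}$ and an element of $N_{-2}$, so $h_i\neq 1$. Thus Proposition \ref{amalgam} applies, and $H$ is tight in $N_0$. We conclude by Lemmas \ref{freeprod} and \ref{transitive}.
\end{proof}

\subsection{The proof}

\begin{prop}\label{tight}
The subgroup $A$ is tight in $G$.
\end{prop}

\begin{proof}
Lemma \ref{levels} provides retractions $\alpha_0$ and $\beta_0$ of $N_0$ onto $N_{-1}$ and $A$. Conjugating by $t^p$, we obtain retractions $\alpha_p$ and $\beta_p$ of $N_p$ onto $N_{p-1}$ and $A_p$, for which $\{N_{p-1},A_p\}$ is tight. For $x\in N$ choose $q\geq p$ with $x\in N_q$, and set
$$\pi^p(x)=\beta_p\alpha_{p+1}\cdots\alpha_q(x).$$
This does not depend on $q$, since $\alpha_{q+1}$ is the identity on $N_q$. The map $\pi^p$ is a retraction of $N$ onto $A_p$, and
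\begin{equation}\label{shift}
\pi^p(x)=t^p\,\pi^0(t^{-p}xt^p)\,t^{-p}.
\end{equation}

By repeated use of Lemma \ref{transitive}, the restrictions of these retractions make $\{A_{-q},\dots,A_q\}$ tight in $N_q$, for every $q\geq 0$. Now fix $\tau\in N^{n+1}$ with $n\geq 2$. Any finite part of the sum
\begin{equation}\label{sum}
\sum_{p\in\Z}\ \sum_{v\in N/A_p}\|\pi^p_v(\tau)\|
\end{equation}
only involves indices $|p|\leq q$, cosets contained in $N_q$ and entries in $N_q$, for some large $q$. So the sum is at most $1$.

Define a retraction of $G$ onto $A$ by $\pi(xt^k)=\pi^0(x)$, for $x\in N$ and $k\in\Z$. The cosets of $A$ in $G$ are the sets $vt^p$ with $p\in\Z$ and $v\in N/A_p$, each occurring once. If $v=gA_p$, then $vt^p=gt^pA$, and \eqref{shift} gives
$$\pi_{vt^p}(xt^k)=gt^p\,\pi^0(t^{-p}g^{-1}xt^p)=\pi^p_v(x)\,t^p .$$
Hence, for $\sigma=(x_0t^{k_0},\dots,x_nt^{k_n})$, the sum of the norms $\|\pi_w(\sigma)\|$ over $w\in G/A$ equals \eqref{sum} with $\tau=(x_0,\dots,x_n)$.
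\end{proof}

From now on, lengths and distances in $G$ refer to $Y$. Note that $|\chi(g)|\leq|g|$ for all $g\in G$.

\begin{prop}\label{linear}
The group $G$ has linear divergence.
\end{prop}

\begin{proof}
Let $a,b,o\in G$. After a translation we can assume $o=1$. Put $\ell=d(a,b)$ and $r=\min\{|a|,|b|\}$, and let $D$ be the open ball of radius $r/3$ about $1$. We look for a path from $a$ to $b$ of length $O(\ell)$ that avoids $D$, where implicit constants depend only on $G$. If $\ell\leq r$, a geodesic will do. So assume $r<\ell$. Then $|a|,|b|\leq 2\ell$. Put $R=2\ell+2$.

\smallskip
\emph{Climbing.} We claim that there is a word $x$ in the generators of $S$, of length $O(\ell)$, such that the path starting at $a$ and labelled by $x\,t^{R-\chi(a)}$ avoids $D$.

If $at^j\notin D$ for all $j\geq 0$, take $x$ to be empty. Otherwise $|at^j|<r/3$ for some $j\geq0$. Then $j>2r/3$, and
$$\chi(a)=\chi(at^j)-j<-r/3 .$$
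All points of $aS$ have this height, so $aS$ is disjoint from $D$. The cosets $ax\langle t\rangle$, for $x\in S$, are pairwise distinct, because $S$ embeds in $N$. At most $|D|\leq(|Y|+1)^\ell$ of them meet $D$. Since $S$ has exponential growth, there is $x\in S$ of length $O(\ell)$ for which $ax\langle t\rangle$ misses $D$. This proves the claim.

Choose a word $x'$ for $b$ in the same way. We have joined $a$ and $b$, by paths of length $O(\ell)$ avoiding $D$, to the points
$$a'=ax\,t^{R-\chi(a)},\qquad b'=bx'\,t^{R-\chi(b)},$$
both of which have height $R$.

\smallskip
\emph{Crossing.} Let $\hat a$ and $\hat b$ be geodesic words for $a$ and $b$. The word
$$w=t^{\chi(a)-R}\,x^{-1}\,\hat a^{-1}\,\hat b\,x'\,t^{R-\chi(b)}$$
has length $O(\ell)$ and labels a path from $a'$ to $b'$. Along this path, every letter from $B$ or $S$ is read at a vertex of height at most $2\ell=R-2$. As the path starts and ends at height $R$, the word $w$ represents an element of $P_{-2}$.

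By \eqref{short} and \eqref{rel2}, we can therefore also join $a'$ to $b'$ by a path of length $O(\ell)$ labelled by $t^{-1}u^{-1}t$ followed by generators of $B$ and $S$. All vertices of this path have height $R$ or $R-1$. Since $R-1>r$, it avoids $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{levels}, $A$ is a subgroup of $G$. Item (1) follows from Proposition \ref{tight} and Lemma \ref{extend}. Item (2) is Proposition \ref{linear}. Finite generation and item (3) are Lemma \ref{bg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
Apply Theorem \ref{main} with $A=F_2$. For every non-zero uniformly convex Banach $G$-module $V$, the space $H^2_b(G,V)$ maps onto $H^2_b(F_2,V)$, which is infinite dimensional by Lemma \ref{facts}(1). Taking $V=\ell^2(G)$ shows that $G\in\Creg$.

Since $G$ has linear divergence, no group quasi-isometric to $G$ has a cut point in an asymptotic cone. By Lemma \ref{facts}(4) and (5), no such group contains a bi-infinite Morse geodesic or is acylindrically hyperbolic.

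Finally, $G$ contains $F_2$, so it is not amenable, and it is a product of finitely many cyclic subgroups. Hence $G\notin\Dreg$ by Lemma \ref{facts}(3).
\end{proof}

\section{Finitely presented examples?}\label{last}

Theorem \ref{main} cannot hold with $G$ finitely presented, already for $A=F_2$. Indeed, suppose that $G$ is a product of $k$ cyclic subgroups. A homogeneous quasimorphism that vanishes on their generators is bounded, and hence zero. So the kernel of the comparison map $H^2_b(G,\R)\to H^2(G,\R)$ has dimension at most $k$. If $G$ is also finitely presented, then $H^2(G,\R)$ is finite dimensional. So $H^2_b(G,\R)$ is finite dimensional too, and it cannot map onto $H^2_b(F_2,\R)$.

This argument says nothing about a single class with coefficients in the regular representation, and we leave the following open.

\begin{question}
Is there a finitely presented group of linear divergence in $\Creg$?
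\end{question}

\begin{thebibliography}{BBF{\textsuperscript{+}}14}

\bibitem[AZ26]{AZ} C. Abbott and S. Zbinden, \emph{Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity}, arXiv:2605.11126.

\bibitem[BBF16]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Bounded cohomology with coefficients in uniformly convex Banach spaces}, Comment. Math. Helv. 91 (2016), 203--218.

\bibitem[BBF{\textsuperscript{+}}14]{BBFIPP} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. 6 (2014), 1--25.

\bibitem[CK83]{CK} D. Carter and G. Keller, \emph{Bounded elementary generation of $SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983), 673--687.

\bibitem[DMS10]{DMS} C. Dru\c tu, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010), 2451--2505.

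\bibitem[FPS15]{FPS} R. Frigerio, M. B. Pozzetti and A. Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. 8 (2015), 1123--1155.

\bibitem[Fri17]{Fri} R. Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[Ham08]{Ham} U. Hamenst\"adt, \emph{Bounded cohomology and isometry groups of hyperbolic spaces}, J. Eur. Math. Soc. 10 (2008), 315--349.

\bibitem[HNN49]{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem[HO13]{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013), 2635--2665.

\bibitem[Mon06]{Mon} N. Monod, \emph{An invitation to bounded cohomology}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 1183--1211.

\bibitem[MS04]{MS04} N. Monod and Y. Shalom, \emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. 67 (2004), 395--455.

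\bibitem[MS06]{MS06} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. (2) 164 (2006), 825--878.

\bibitem[Mur05]{Mur} A. Muranov, \emph{Diagrams with selection and method for constructing boundedly generated and boundedly simple groups}, Comm. Algebra 33 (2005), 1217--1258.

\bibitem[Osi16]{Osi} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem[Sis16]{Sis} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

\bibitem[Tho09]{Tho} A. Thom, \emph{Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. 3 (2009), 343--358.

\end{thebibliography}

\end{document}
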